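\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\title[M\"obius expansion over arbitrary fields]{M\"obius expansion over arbitrary fields:\\ the sharp bound above $p^{19/30}$ and the exponent $119/92$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $F$ be a field of characteristic $p$, let $\lambda\in F^\times$, and let $A\subset F^\times$ have $N$ elements. We prove
\[
|A+\lambda A^{-1}|\gg_\eps N^{-\eps}\min\{N^{49/38},(pN)^{1/2}\}.
\]
Over $\F_p$ this is optimal, up to $N^\eps$, for all $N\ge p^{19/30}$. The optimal bound was previously known for $N\ge p^{2/3}$. For $N\le p^{1/2}$, and in characteristic zero, we prove $|A+\lambda A^{-1}|\gg_\eps N^{119/92-\eps}$. The same bounds hold for $A+f(A)$ and $Af(A)$ with any nondegenerate rational function $f$, and for $\max\{|A+A|,|AA|\}$.
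\end{abstract}
\maketitle

\section{Introduction}

Throughout, $F$ is a field of characteristic $p$, with $p=\infty$ and $1/p=0$ in characteristic zero, and $A\subset F$ is a finite set of size $N$.

\subsection{Previous results}
Aksoy Yazici, Murphy, Rudnev and Shkredov \cite{AMRS} proved $|A+A^{-1}|\gg N^{31/30}$ for $N<p^{5/8}$. Using Lewko's Szemer\'edi--Trotter theorem in arbitrary fields \cite{Lew}, Zhi \cite{Z1} proved
\begin{equation}\label{eq:zhi}
|S|\gg\min\{N^{10/9},(pN^2)^{1/3}\}
\end{equation}
for $S=A+\lambda A^{-1}$, and for $S=Af(A)$ with $f$ a M\"obius map whose four coefficients are nonzero. Over $\F_p$, the second term is improved in \cite{Z1} to $(pN)^{1/2}$. Also over $\F_p$, Balog, Broughan and Shparlinski \cite{BBS} proved $|A+\lambda A^{-1}|\gg\min\{(pN)^{1/2},N^2p^{-1/2}\}$, and Garaev \cite{Ga} proved the same bound for $\max\{|A+A|,|AA|\}$. These two results are optimal for $N\ge p^{2/3}$. Over the reals, Stevens and Warren \cite{SW} obtained the exponent $49/38$ for $A+f(A)$ with $f$ convex.

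More than \eqref{eq:zhi} can be extracted from the recent literature. In a second paper \cite{Z2}, Zhi treats $A(A+1)$ and $A+f(A)$ with $f$ quadratic, where point--line incidences suffice. The lower bounds there are
\begin{equation}\label{eq:bench}
\min\{N^{5/4},(pN)^{1/2}\}
\quad\text{and, for }N\le p^{2/3},\quad
N^{49/38-o(1)}(1+N^2/p)^{-3/38}.
\end{equation}
Le \cite{Le} has extended Lewko's theorem to two-parameter families of curves. With that input, the method of \cite{Z2} gives \eqref{eq:bench} for M\"obius maps too. We therefore take \eqref{eq:bench} as the benchmark. It has exponent $49/38$ only up to $N=p^{1/2}$, and it reaches $(pN)^{1/2}$ only at $N=p^{2/3}$.

\subsection{New results}
Let each of $G_1,G_2$ be $(F,+)$ or $(F^\times,\times)$, and let $f\in F(x)$ have degree $d\ge1$. Put
\[
\theta_f=f',\quad xf',\quad f'/f,\quad xf'/f
\]
according as the operations of $(G_1,G_2)$ are $(+,+)$, $(\times,+)$, $(+,\times)$, $(\times,\times)$. Call $f$ \emph{nondegenerate} if $\theta_f$ is not constant. Let $U_f$ be the set of $x\in G_1$ for which $f(x)$ is defined and lies in $G_2$.

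\begin{theorem}\label{thm:main}
Let $G_1=G_2$, with operation $\circ$, and let $f$ be nondegenerate of degree $d$. Let $A\subset U_f$ have $N\geq1$ elements, and put $S=A\circ f(A)$. For every $\eps>0$:
\begin{enumerate}
\item[(a)] $|S|\gg_{d,\eps}N^{-\eps}\min\{N^{49/38},(pN)^{1/2}\}$;
\item[(b)] if $N\le p^{1/2}$, then $|S|\gg_{d,\eps}N^{119/92-\eps}$.
\end{enumerate}
\end{theorem}

This covers both cases of \cite{Z1}. For $f=\lambda/x$ in the additive group, $\theta_f=-\lambda/x^2$. For a M\"obius map with nonzero coefficients in the multiplicative group, $\theta_f$ is nonzero and vanishes at $0$. The theorem also covers $A(A+1)$, and $A+f(A)$ for quadratic $f$ when $p\ne2$.

\begin{theorem}\label{thm:sp}
Let $A\subset F$ have $N\ge1$ elements. For every $\eps>0$:
\begin{enumerate}
\item[(a)] $\max\{|A+A|,|AA|\}\gg_\eps N^{-\eps}\min\{N^{49/38},(pN)^{1/2}\}$;
\item[(b)] if $N\le p^{1/2}$, then $|A+A|\,|AA|\gg_\eps N^{119/46-\eps}$.
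\end{enumerate}
\end{theorem}

Together, (a) and (b) improve \eqref{eq:bench} by a power of $N$ throughout the range $N\le p^{2/3-\delta}$, for each fixed $\delta>0$.

For $N\ge p^{19/30}$ the minimum in (a) equals $(pN)^{1/2}$, and this cannot be improved. Indeed, let $\lambda\in\F_p^\times$, $p^{19/30}\le N<p$ and $M=\lceil2(pN)^{1/2}\rceil$. If $M\ge p$, every subset of $\F_p$ has at most $M$ elements. Otherwise put $J=\{1,\dots,M\}$. By Weil's bound for Kloosterman sums, $|J\cap\lambda J^{-1}|=M^2/p+O(p^{1/2}\log^2p)$, which exceeds $N$ for large $p$. Any $N$-element subset $A$ of this intersection has $|A+\lambda A^{-1}|\le2M$. Garaev's example \cite{Ga} does the same for Theorem~\ref{thm:sp}(a).

Part (b) comes from a sumset inequality valid in every abelian group. For finite nonempty subsets $X,P,L$ of such a group, put
\[
e_X(P,L)=|\{(u,v)\in P\times L:u-v\in X\}|,\qquad
\Gamma(X)=\sup_{P,L}\frac{e_X(P,L)^3}{(|X||P||L|)^2}.
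\]
By H\"older's inequality, $\Gamma(X)$ is at most the $L^3$ control parameter of Bloom \cite{Bl}.

\begin{theorem}\label{thm:control}
If $X,Y$ are subsets of an abelian group with $|X|=|Y|=n\ge1$, then
\[
|X+Y|\ge\frac{n\,\bigl(\Gamma(X)\Gamma(Y)\bigr)^{-27/92}}{(1+4\log_2n)^4}.
\]
\end{theorem}

The argument of Rudnev and Stevens \cite{RS}, as used in \cite{SW,Bl,Z2}, gives $11/38=0.28947\ldots$ in place of $27/92=0.29347\ldots$. Cushman's refinement for convex sets \cite{Cu} corresponds to $17/58=0.29310\ldots$. Steps 1--3 of our proof recover that value, and Step 4 passes it by a small margin. Over $\mathbb R$ there are further tools that use the order (see \cite{CDW}, and \cite{FHZ} for products of translates), and we claim no record for that particular field.

\subsection{Methods and conventions}
Our one non-elementary input is Le's incidence theorem. Section~\ref{sec:dich} converts it into a dichotomy, using a greedy decomposition of the kind found in \cite{BW,Sh,SW,Z2}. We use two thresholds, so that the term depending on $p$ stays separate. Section~\ref{sec:sharp} runs the third-energy argument of Schoen--Shkredov \cite{SS} and Rudnev--Stevens \cite{RS}. The new observation is that each sparse incidence configuration in that argument can be paired with a correspondingly dense one. This produces the sharp term $(pN)^{1/2}$. Section~\ref{sec:entropy} proves Theorem~\ref{thm:control} using entropy.

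From now on all groups are written additively, and $r_{X\pm Y}(t)$ is the number of representations $t=x\pm y$. We fix $0<\eps<1$ and assume that $N$ is large in terms of $d$ and $\eps$. We write $U\lesssim V$ for $U\le C_{d,\eps}N^{C\eps}V$ with $C$ absolute. Since $\eps$ is arbitrary, it suffices to prove Theorems~\ref{thm:main} and~\ref{thm:sp} with such losses.

\section{A dichotomy for $A$ and $f(A)$}\label{sec:dich}

\begin{theorem}[Le {\cite[Theorem 1.1]{Le}}]\label{thm:le}
Consider a bipartite graph whose vertex classes are subsets of $F^2$ of sizes $m_1,m_2$. Suppose that adjacency is given by a Boolean combination of at most $t$ polynomial equations of degree at most $t$ in the four coordinates, and that the graph contains no $K_{k,k}$. Then it has
\[
O_{t,k}\bigl((m_1m_2)^{2/3}+m_1+m_2+m_1m_2/p\bigr)
\]
edges.
\end{theorem}

Let $f$ be nondegenerate, and let $C=\{(x,f(x)):x\in U_f\}\subset G_1\times G_2$.

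\begin{lemma}\label{lem:inc}
If $\mathcal P,\mathcal L\subset G_1\times G_2$ have sizes $m_1,m_2$, then
\[
|\{(u,v)\in\mathcal P\times\mathcal L:u-v\in C\}|\ll_d(m_1m_2)^{2/3}+m_1+m_2+m_1m_2/p .
\]
\end{lemma}

\begin{proof}
After clearing denominators, the relation $u-v\in C$ has the form required in Theorem~\ref{thm:le}, with $t=O(d)$. Suppose $u,u'$ have $2d+1$ common neighbours, and put $(a,b)=u'-u$. In the group notation, $f(x+a)=f(x)+b$ then has $2d+1$ solutions, so it is an identity of rational functions. Thus $a$ determines $b$, and differentiation gives $\theta_f(x+a)=\theta_f(x)$. So $x\mapsto x+a$ is an automorphism of $F(x)$ over $F(\theta_f)$. There are at most $\deg\theta_f\le2d$ such automorphisms. Hence the graph contains no $K_{2d+1,2d+1}$.
\end{proof}

In the setting of Theorem~\ref{thm:main}, one may take $\mathcal P=S\times S$ and $\mathcal L=f(A)\times A$, as in \cite{ENR}. There are at least $N^3/d$ incidences, so $|S|\gg_d\min\{N^{5/4},(pN)^{1/2}\}$. Thus no factor $N^{-\eps}$ is needed when $N\ge p^{2/3}$.

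A \emph{test} for a set $X$ is a pair $(P,L)$ of finite nonempty subsets of the ambient group. Its \emph{density} and \emph{weight} are
\[
\pi=\frac{e_X(P,L)}{|P||L|},\qquad\gamma=\frac{e_X(P,L)^3}{(|X||P||L|)^2}.
\]
Since $e_X(P,L)\le|X|\min\{|P|,|L|\}$, we have
\begin{equation}\label{eq:triv}
\gamma\le\pi\le1.
\end{equation}

\begin{proposition}\label{prop:dich}
Let $A\subset U_f$ have $N$ elements. There is a subset $A'\subset A$ with $|A'|\gg_{d,\eps}N$, on which $f$ is injective, with the following property. If a test for $A'$ has density $\pi$ and weight $\gamma$, and a test for $f(A')$ has density $\pi'$ and weight $\gamma'$, then
\begin{equation}\label{eq:dich}
\gamma\gamma'\lesssim1/N\qquad\text{or}\qquad\pi\pi'\lesssim N/p .
\end{equation}
\end{proposition}

\begin{proof}
Choose $A_0\subset A$ of size at least $N/d$ on which $f$ is injective.

\emph{Step 1.} Suppose that $r_{P-L}\ge t>0$ on a nonempty set $B\subset A_0$. Let $P',L'\subset G_2$ be finite, and put $M=|P||L||P'||L'|$. We claim that
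\begin{equation}\label{eq:J}
J:=t\,e_{f(B)}(P',L')\ll_d M^{2/3}+M/p .
\end{equation}
Put $m_1=|P||P'|$ and $m_2=|L||L'|$. We have $J\le\sum_{x\in B}r_{P-L}(x)r_{P'-L'}(f(x))$. So Lemma~\ref{lem:inc}, applied to $P\times P'$ and $L\times L'$, gives \eqref{eq:J} unless $J\ll_d\max\{m_1,m_2\}$. The same sum shows that $J\le|B|\min\{m_1,m_2\}$. Also $J\le M/|B|$, because $t|B|\le|P||L|$. In the exceptional case the product of these three bounds is $J^3\ll_dM^2$, and \eqref{eq:J} holds again.

\emph{Step 2.} Call a set $X$ \emph{$(\alpha,\beta)$-sparse} if
\[
e_X(P,L)\le\max\{\alpha(|P||L|)^{2/3},\ \beta|P||L|\}\quad\text{for all }P,L.
\]
This property passes to subsets. We claim that for all $\alpha,\beta>0$ there is a partition $A_0=A_1\sqcup A_2$ such that $A_1$ is $(\alpha,\beta)$-sparse and $f(A_2)$ is $(\Lambda N/\alpha,\Lambda N/(p\beta))$-sparse, where $\Lambda=O_d(\log N)$.

Start with $R=A_0$. If $R$ is not $(\alpha,\beta)$-sparse, choose $P,L$ violating the inequality. List the values of $r_{P-L}$ on $R$ as $t_1\ge t_2\ge\cdots$. Their sum is $e_R(P,L)$, so $jt_j\ge e_R(P,L)/(1+\log N)$ for some $j$. Let $B$ consist of the first $j$ elements. By \eqref{eq:J} with $t=t_j$,
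\[
e_{f(B)}(P',L')\ll_d|B|\log N\left(\frac{(|P'||L'|)^{2/3}}{\alpha}+\frac{|P'||L'|}{p\beta}\right)\quad\text{for all }P',L'.
\]
Remove $B$ from $R$ and repeat. Let $A_1$ be the final remainder, which may be empty. Summing the last estimate over the removed sets proves the claim.

\emph{Step 3.} Let $k=\lceil1/\eps\rceil$. Form this partition for each of the $2k^2$ pairs
\[
\alpha=N^{i/k}\quad(0\le i<k),\qquad\beta=N^{j/k}\quad(-2k\le j<0).
\]
Let $A'$ be a largest cell of the common refinement. Then $|A'|\ge2^{-2k^2}N/d$.

Take tests $(P,L)$ for $A'$ and $(P',L')$ for $f(A')$. Put $a=e_{A'}(P,L)/(|P||L|)^{2/3}$, and define $a'$ likewise. Then $\gamma\gamma'=(aa')^3/|A'|^4$. By \eqref{eq:triv}, $a^3\le N^2\pi$ and $a,a'\le N$. If $a\le1$, the first alternative of \eqref{eq:dich} holds. Otherwise $1<a\le N$ and $N^{-2}<\pi\le1$, so one of our pairs satisfies
\[
\alpha<a\le N^\eps\alpha,\qquad\beta<\pi\le N^\eps\beta .
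\]
For this pair $A'$ is not $(\alpha,\beta)$-sparse, so $A'\subset A_2$. Hence $a'\le\Lambda N/\alpha$ or $\pi'\le\Lambda N/(p\beta)$. That is, $aa'\lesssim N$ or $\pi\pi'\lesssim N/p$.
\end{proof}

\section{The sharp bound}\label{sec:sharp}

The next lemma extracts six tests from a small sumset. The inequalities for their weights are the Rudnev--Stevens argument. The additional information is \eqref{eq:dens}.

\begin{lemma}\label{lem:tests}
Let $X,Y$ be subsets of an abelian group with $|X|=|Y|=n\le N$, and put $K=|X+Y|/n$. After possibly interchanging $X$ and $Y$, there are numbers $0<\eta\le1/K$ and $\mu\ge1$, three tests for $X$ with densities $\pi_i$ and weights $\gamma_i$, and three tests for $Y$ with densities $\pi_i'$ and weights $\gamma_i'$, such that
\begin{gather}
\pi_1,\pi_1'\gtrsim\frac1{K^2\eta}\ge\frac1K,\qquad
\pi_2,\pi_2'\gtrsim\frac1K,\qquad
\pi_3,\pi_3'\gtrsim\eta,\label{eq:dens}\\
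\gamma_1^2\gamma_1'\gtrsim\left(\frac{\mu}{K^3\eta}\right)^3,\label{eq:A}\\
\gamma_2(\gamma_2')^3\gamma_3^2(\gamma_3')^4\gtrsim\frac{\eta^{12}}{K^2\mu^3}.\label{eq:B}
\end{gather}
If $X=Y$, then one can take $\mu=1$.
\end{lemma}

\begin{proof}
Write $S=X+Y$. Every representation function below is at most $n$, so each dyadic pigeonholing costs $O(\log N)$.

\emph{The second pair of tests.} Call $s$ \emph{popular} if $r_{X+Y}(s)\ge n/(4K)$. At most $n^2/4$ pairs have an unpopular sum. Let $X^*$ be the set of $x\in X$ such that $x+y$ is popular for at least $n/2$ elements $y\in Y$, and define $Y^*$ symmetrically. Then $|X^*|,|Y^*|\ge n/2$. By Cauchy--Schwarz,
\[
\sum_tr_{X^*-X^*}(t)\,r_{Y^*-Y^*}(t)=\sum_sr_{X^*+Y^*}(s)^2\ge\frac{n^3}{16K}.
\]
So there are powers of two $\rho,\rho'$ and a set $D$ such that $\rho\le r_{X^*-X^*}<2\rho$ and $\rho'\le r_{Y^*-Y^*}<2\rho'$ on $D$, and
\begin{equation}\label{eq:D}
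|D|\rho\rho'\gtrsim n^3/K .
\end{equation}
Interchange $X$ and $Y$ if necessary so that $\mu:=\rho/\rho'\ge1$. If $X=Y$, then $X^*=Y^*$ and $\mu=1$.

Use the test $(X,D)$ for $X$ and the test $(Y,D)$ for $Y$. Since $|D|\rho,|D|\rho'\le n^2$, \eqref{eq:D} gives $\pi_2\ge\rho/n\gtrsim1/K$ and $\pi_2'\ge\rho'/n\gtrsim1/K$. Also $\gamma_2\ge|D|\rho^3/n^4$ and $\gamma_2'\ge|D|(\rho')^3/n^4$, so
\begin{equation}\label{eq:g2}
\gamma_2(\gamma_2')^3\ge\frac{(|D|\rho\rho')^6}{n^{16}|D|^2\mu^3}\gtrsim\frac{n^2}{K^6|D|^2\mu^3}.
\end{equation}

\emph{The third pair of tests.} Put
\[
Q=|\{(x,y,s,t)\in X\times Y\times S\times D:x+y-s=t\}|,\qquad\eta=\frac{Q}{n|S||D|}.
\]
Since $D\subset X-X$ is nonempty, $0<Q\le n^2|D|$. Thus $0<\eta\le1/K$. We have $Q=\sum_wr_{D-X}(w)r_{Y-S}(w)$. So there is a set $W$ on which $r_{D-X}\ge\beta$ and $r_{Y-S}\ge\beta'$, with
\[
Q\lesssim|W|\beta\beta',\qquad|W|\beta\le n|D|,\qquad|W|\beta'\le n|S| .
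\]
Use the test $(D,W)$ for $X$ and the test $(W,-S)$ for $Y$. Then $\pi_3\ge\beta/|D|\gtrsim\eta$ and $\pi_3'\ge\beta'/|S|\gtrsim\eta$. Also $|W|\beta^3\le n^2|D|^2\gamma_3$ and $|W|(\beta')^3\le n^2|S|^2\gamma_3'$. Hence
\[
Q^6\lesssim(|W|\beta)^3\,(|W|\beta^3)\,\bigl(|W|(\beta')^3\bigr)^2\le n^9|D|^5|S|^4\gamma_3(\gamma_3')^2 .
\]
This says that $\gamma_3(\gamma_3')^2\gtrsim\eta^6K^2|D|/n$. Squaring and multiplying by \eqref{eq:g2} gives \eqref{eq:B}.

\emph{The first pair of tests.} At least $|D|\rho n/2$ triples $(x_1,x_2,y)\in X^*\times X^*\times Y$ have $x_1-x_2\in D$ and $x_1+y$ popular. Choose $\sigma\gg n/K$ and a set $\Omega$ of $\gtrsim|D|\rho n$ such triples on which $\sigma\le r_{X+Y}(x_1+y)<2\sigma$.

Let $E$ be the number of ordered pairs of elements of $\Omega$ with the same image under $(x_1,x_2,y)\mapsto(x_1+y,x_2+y)$. By Cauchy--Schwarz the image has at least $|\Omega|^2/E$ elements. Each of them contributes at least $\sigma$ to $Q$, through the representations of its first coordinate. Therefore
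\begin{equation}\label{eq:eta}
\eta\gtrsim\frac{\sigma|D|\rho^2}{KE},\qquad\text{where}\quad\sigma\gg\frac nK,\quad|D|\rho^2\gtrsim\frac{\mu n^3}K .
\end{equation}

A pair counted by $E$ has the form $(x_1,x_2,y)$, $(x_1+t,x_2+t,y-t)$. Choose $\alpha,\alpha'\ge1$ so that $\gtrsim E$ of these pairs have $t$ in
\[
\mathcal T=\{t:\alpha\le r_{X-X}(t)<2\alpha,\ \alpha'\le r_{Y-Y}(t)<2\alpha'\}.
\]
Counting those pairs in three ways gives
\begin{equation}\label{eq:three}
E\lesssim|\mathcal T|\alpha^2\alpha',\qquad E\lesssim n^2\sigma\alpha,\qquad E\lesssim|D|\rho^2\alpha' .
\end{equation}
For the first bound, choose $t$ and then $x_1,x_2,y$. For the second, choose $(x_1,y)$, then $t$ in at most $2\sigma$ ways, and then $x_2$ in at most $2\alpha$ ways. For the third, choose $(x_1,x_2)$ in at most $2|D|\rho$ ways, then $(x_1+t,x_2+t)\in X^*\times X^*$ in at most $2\rho$ ways, and then $y$ in at most $2\alpha'$ ways.

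Use the test $(X,\mathcal T)$ for $X$ and the test $(Y,\mathcal T)$ for $Y$. Then $\gamma_1^2\gamma_1'\ge(|\mathcal T|\alpha^2\alpha'/n^4)^3$, so \eqref{eq:eta} and the first bound in \eqref{eq:three} give \eqref{eq:A}. The other two bounds give
\[
\eta\pi_1\ge\frac{\eta\alpha}n\gtrsim\frac{|D|\rho^2}{Kn^3}\gtrsim\frac1{K^2},\qquad
\eta\pi_1'\ge\frac{\eta\alpha'}n\gtrsim\frac{\sigma}{Kn}\gg\frac1{K^2}.
\]
This completes the proof of \eqref{eq:dens}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Take $A'$ from Proposition~\ref{prop:dich}, and apply Lemma~\ref{lem:tests} to the sets $A'$ and $f(A')$. Their order does not matter, since \eqref{eq:dich} is symmetric. We have $|S|\gtrsim KN$. Multiply \eqref{eq:B} by the fourth power of \eqref{eq:A}, and group the factors as follows:
\[
(\gamma_1\gamma_3')^4\,(\gamma_3\gamma_1')^2\,(\gamma_1\gamma_1')^2\,(\gamma_1\gamma_2')^2\,(\gamma_2\gamma_2')\gtrsim\mu^9K^{-38}\ge K^{-38}.
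\]
By \eqref{eq:dens}, in each of these eleven pairs the product of the two densities is $\gtrsim K^{-2}$. If some pair satisfies the second alternative of \eqref{eq:dich}, then $K^2\gtrsim p/N$, so $|S|\gtrsim(pN)^{1/2}$. Otherwise the left side is $\lesssim N^{-11}$, so $K\gtrsim N^{11/38}$ and $|S|\gtrsim N^{49/38}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sp}(a)]
Remove $0$ from $A$. The map $f(x)=x$ from the additive to the multiplicative group has $\theta_f=1/x$, so Proposition~\ref{prop:dich} supplies a set $A'$. Apply Lemma~\ref{lem:tests} with $X=Y=A'$ in each of the two groups. We obtain parameters $K_j,\eta_j$ for $j=1,2$, with $\mu=1$ in both cases. Number the groups so that $\eta_1\le\eta_2$, and put $K=\max\{K_1,K_2\}$.

By \eqref{eq:dens} and \eqref{eq:A}, in group 1 there is a test of density $\gtrsim1/(K^2\eta_1)$ and weight $g\gtrsim1/(K^3\eta_1)$. All six tests in group 2 have density $\gtrsim\eta_2\ge\eta_1$. By \eqref{eq:dich}, either $K^2\gtrsim p/N$, and we are done, or all six have weight $\lesssim1/(Ng)$. In the latter case \eqref{eq:B} and the cube root of \eqref{eq:A}, both in group 2, give
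\[
(Ng)^{-11}\gtrsim\eta_2^{11}K^{-5}.
\]
Thus $N^{-11}\gtrsim(g\eta_1)^{11}K^{-5}\gtrsim K^{-38}$, as required.
\end{proof}

\section{The exponent $119/92$}\label{sec:entropy}

We now prove Theorem~\ref{thm:control}. All random variables take finitely many values, and $H$ and $I$ denote Shannon entropy and mutual information. For group-valued variables put
\[
h(U_1,\dots,U_k)=H(U_1,\dots,U_k)-k\log n,\qquad h(U\mid V)=H(U\mid V)-\log n .
\]
The first quantity is unchanged by linear changes of variables that are invertible over $\mathbb Z$. For $Z\in\{X,Y\}$, a \emph{$Z$-variable} is a variable $z$ uniformly distributed on $Z$. It satisfies $h(z)=0$ and $h(U,z)=h(U)-I(U;z)$. Define
\begin{align*}
\kappa&=\log(|X+Y|/n),\\
c_Z&=-\log\Gamma(Z)-6\log(1+4\log_2n),\\
\nu_Z&=\min\{h(z-z')+3I(z;z')\},\\
\omega_Z(U)&=\min\{h(U\pm z)+3I(U;z)\}.
\end{align*}
The first minimum is over all couplings of two $Z$-variables. The second is over both signs and all couplings of the law of $U$ with a $Z$-variable. Both are attained, by compactness. \emph{Omitting the subscript means averaging over $Z=X,Y$}; for example, $c=(c_X+c_Y)/2$. Since $6\cdot27/46<4$, it suffices to prove
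\begin{equation}\label{eq:goal}
46\kappa\ge27c .
\end{equation}

\subsection{Three entropy lemmas}

\begin{lemma}\label{lem:C}
Let $z$ be a $Z$-variable, and let $U$ take at most $n^3$ values. For either sign,
\begin{equation}\label{eq:C}
3h(U,z)\le2h(U)+2h(U\pm z)-c_Z .
\end{equation}
Consequently, if the coupling $(U,z)$ attains $\omega_Z(U)$, then
\begin{equation}\label{eq:E}
2\omega_Z(U)\ge h(U)+c_Z+3I(U;z)\ge h(U)+c_Z .
\end{equation}
\end{lemma}

\begin{proof}
Put $V=U\pm z$. Rank the values of $U$ by decreasing probability, and let $j=\lfloor\log_2\operatorname{rank}U\rfloor$. A value of rank $r$ has probability at most $1/r$, so $\mathbb E[j]\log2\le H(U)$. Define $j'$ in the same way for $V$. Each of $j,j'$ takes at most $1+4\log_2n$ values.

Given $(j,j')$, the variables $U,V$ lie in sets of sizes at most $2^j,2^{j'}$. By the definition of $\Gamma(Z)$, the pair $(U,V)$ then takes at most $(n^2\Gamma(Z))^{1/3}2^{2(j+j')/3}$ values. Using $H(U,V)=H(j,j')+H(U,V\mid j,j')$, we get
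\[
3H(U,V)\le2H(U)+2H(V)+2\log n-c_Z,
\]
which is \eqref{eq:C}. Substituting $h(U,z)=h(U)-I(U;z)$ gives \eqref{eq:E}.
\end{proof}

\begin{lemma}\label{lem:Q}
Let $z$ be a $Z$-variable and $z'$ a $Z'$-variable, and let $U,U'$ take at most $n^3$ values each. If $U\pm z=U'\pm z'$ for some fixed choice of the two signs, then
\[
3h(U,z,z')\le3h(U)-\omega_Z(U)+2h(U')-c_{Z'} .
\]
\end{lemma}

\begin{proof}
Let $V$ be the common value. By submodularity,
\[
h(U,z,z')=h(V,z,z')\le h(U,z)+h(U',z')-h(V).
\]
The definition of $\omega_Z$ gives $3h(U,z)\le3h(U)+h(V)-\omega_Z(U)$. Lemma~\ref{lem:C} gives $3h(U',z')\le2h(U')+2h(V)-c_{Z'}$. The terms $h(V)$ cancel.
\end{proof}

\begin{lemma}\label{lem:T}
For any $(U_1,U_2,U_3)$ there is a variable $T$, on an extension of the probability space, such that $(U_1+T,U_2+T,U_3+T)$ has the law of $(U_1,U_2,U_3)$ and
\[
h(U_1-U_3,U_2-U_3)\ge2h(U_1,U_2,U_3)+\sum_{j=1}^3\Bigl(\tfrac23h(T)-h(U_j,T)\Bigr).
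\]
If $U_j$ or $-U_j$ is a $Z$-variable, the $j$th summand is at least $c_Z/3$.
\end{lemma}

\begin{proof}
Take a conditionally independent copy of the triple given $(U_1-U_3,U_2-U_3)$. It differs from the original by a common translation $T$, and
\[
2h(U_1,U_2,U_3)-h(U_1-U_3,U_2-U_3)=h(U_1,U_2,U_3,T)\le\sum_jh(U_j,T)-2h(T).
\]
For the last assertion, note that $T\in Z-Z$ and $h(U_j+T)=0$, and apply \eqref{eq:C} with $U=T$.
\end{proof}

Below, Lemmas~\ref{lem:C} and~\ref{lem:Q} are applied only to signed sums $U,U'$ of at most three elements of $X$ and $Y$, so their size hypotheses hold.

\subsection{Proof of Theorem~\ref{thm:control}}

\subsubsection*{Step 1: an inequality for every coupling}
Let $x_1,x_2$ be any coupled $X$-variables, and put $\Delta=x_1-x_2$. We claim that
\begin{equation}\label{eq:M}
2c_X+c_Y+c+\nu+\omega(\Delta)\le6\kappa+3h(\Delta)+6I(x_1;x_2).
\end{equation}
By symmetry, the same then holds with $X$ and $Y$ interchanged.

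Let $y_0$ be an independent $Y$-variable, and put $s_j=x_j+y_0$. Lemma~\ref{lem:T} for $(x_1,x_2,-y_0)$ gives
\[
3h(s_1,s_2)\ge2c_X+c_Y-6I(x_1;x_2).
\]
Given $(s_1,s_2)$, choose representations $s_1=x+y$ and $s_2=x'+y'$ in $X+Y$ uniformly and independently. Each of $(x,y)$ and $(x',y')$ is then uniform on $X\times Y$. Thus $h(x\mid s_1)=-h(s_1)\ge-\kappa$, and likewise for $x'$. Hence
\begin{equation}\label{eq:low}
3h(x,y,x',y')\ge2c_X+c_Y-6I(x_1;x_2)-6\kappa .
\end{equation}

Put $D=x-x'$, so that $\Delta-y=D-y'$. Since $(\Delta,y,y')$ determines $D$,
\[
h(x,y,x',y')\le h(\Delta,y,y')+h(x\mid D)=h(\Delta,y,y')-I(x;x')-h(D).
\]
Lemma~\ref{lem:Q} and the definition of $\nu_X$ now give
\begin{align*}
3h(x,y,x',y')&\le3h(\Delta)-\omega_Y(\Delta)-c_Y-h(D)-3I(x;x')\\
&\le3h(\Delta)-\omega_Y(\Delta)-c_Y-\nu_X .
\end{align*}
Using $y-y'$ in place of $D$ gives the same bound with the subscripts interchanged. Averaging the two bounds and comparing with \eqref{eq:low} proves \eqref{eq:M}.

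\subsubsection*{Step 2: a lower bound for $\nu$}
Apply \eqref{eq:M} to a coupling attaining $\nu_X$. By \eqref{eq:E}, $\omega(\Delta)\ge(h(\Delta)+c)/2$, so
\[
2c_X+c_Y+\tfrac32c+\nu\le6\kappa+\tfrac52h(\Delta)+6I(x_1;x_2)\le6\kappa+\tfrac52\nu_X .
\]
Averaging with the corresponding inequality for $Y$ gives
\begin{equation}\label{eq:nu}
\nu\ge3c-4\kappa .
\end{equation}

\subsubsection*{Step 3: two representations of one sum}
From now on, let $(x_1,y_1)$ be uniform on $X\times Y$, and let $(x_2,y_2)$ be a conditionally independent copy given $x_1+y_1$. Put
\[
\Delta=x_1-x_2=y_2-y_1,\quad\delta=h(\Delta),\quad m_X=I(x_1;x_2),\quad m_Y=I(y_1;y_2),
\]
and abbreviate $\omega_Z=\omega_Z(\Delta)$. The variables $\Delta$ and $-\Delta$ have the same law. We have
\[
-\kappa\le-h(x_1+y_1)=h(\Delta,x_1,y_1)\le h(\Delta,x_1)+h(\Delta,y_1)-\delta=-2m-\delta .
\]
Also \eqref{eq:C}, applied to $\Delta+x_2=x_1$ and to $\Delta+y_1=y_2$, gives $-3m_Z\le2\delta-c_Z$ for both $Z$. Thus $\delta+2m\le\kappa$ and $2\delta+3m\ge c$, whence
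\begin{equation}\label{eq:md}
m\le2\kappa-c,\qquad\delta\ge2c-3\kappa .
\end{equation}
Apply \eqref{eq:M} to $(x_1,x_2)$ and its counterpart for $Y$ to $(y_2,y_1)$. The average is
\[
4c+\nu+\omega\le6\kappa+3(\delta+2m)\le9\kappa .
\]
By \eqref{eq:nu},
\begin{equation}\label{eq:up}
\omega\le13\kappa-7c .
\end{equation}
The bound $2\omega\ge\delta+c$ from \eqref{eq:E} would now give $29\kappa\ge17c$, which is Cushman's exponent. We improve the lower bound for $\omega$.

\subsubsection*{Step 4: a lower bound for $\omega$}
We use Lemma~\ref{lem:T} a second time, with $\Delta$ as one of the three variables. This is in the spirit of Bloom's treatment of energies and difference sets \cite{Bl}.

Since $\Delta$ is symmetric, either sign may be prescribed in the definition of $\omega_Z$. Choose an $X$-variable $x$ and a $Y$-variable $y$, conditionally independent given $\Delta$, such that
\[
W=\Delta+x\quad\text{and}\quad W'=\Delta-y
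\]
attain $\omega_X$ and $\omega_Y$ respectively. Put
\[
w=\tfrac12\bigl(h(W)+h(W')\bigr),\qquad i=\tfrac12\bigl(I(\Delta;x)+I(\Delta;y)\bigr).
\]
Then $\omega=w+3i$ and $h(x,y,\Delta)=\delta-2i$. Data processing gives $I(x;y)\le i$. By \eqref{eq:E},
\begin{equation}\label{eq:om1}
2\omega-3i\ge\delta+c .
\end{equation}
We estimate $h(W,W')$ from both sides.

\emph{Lower bound.} Lemma~\ref{lem:T} for $(-x,y,\Delta)$ gives a variable $T\in X-X$ such that $\Delta+T$ has the law of $\Delta$ and
\begin{equation}\label{eq:WW}
h(W,W')\ge2\delta-4i+\tfrac23c+\tfrac23h(T)-h(\Delta,T).
\end{equation}
Write $\Delta+T=a_1-a_2$, where $(a_1,a_2)$ has the law of $(x_1,x_2)$ and is conditionally independent of $(\Delta,T)$ given $\Delta+T$. Then
\[
h(\Delta,a_1,a_2)=h(\Delta,T)+h(x_1\mid\Delta)=h(\Delta,T)-m_X-\delta .
\]
Since $\Delta-a_1=-T-a_2$, Lemma~\ref{lem:Q} gives $3h(\Delta,a_1,a_2)\le3\delta-\omega_X+2h(T)-c_X$. Repeat this with $(y_2,y_1)$ in place of $(x_1,x_2)$, and average:
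\[
h(\Delta,T)\le2\delta+m+\tfrac23h(T)-\tfrac13(\omega+c).
\]
Substituting in \eqref{eq:WW}, we obtain
\begin{equation}\label{eq:WWlow}
h(W,W')\ge c-m+\tfrac13\omega-4i .
\end{equation}

\emph{Upper bound.} We have $W-W'=x+y\in X+Y$. Let $(\bar x,\bar y)$ have the law of $(x,y)$ and the same sum, and be conditionally independent of $(W,W')$ given this sum. Then
\[
h(W,\bar x,\bar y)=h(W,W')-I(x;y)-h(x+y)\ge h(W,W')-i-\kappa .
\]
Since $W-\bar x=W'+\bar y$, Lemma~\ref{lem:Q} and \eqref{eq:E} give
\[
3h(W,\bar x,\bar y)\le\tfrac52h(W)+2h(W')-\tfrac12c_X-c_Y .
\]
The left side equals $3h(W',\bar y,\bar x)$, so the same bound holds with the roles of $(W,X)$ and $(W',Y)$ interchanged. Averaging gives $h(W,\bar x,\bar y)\le\frac32w-\frac12c$. As $w=\omega-3i$, we conclude that
\begin{equation}\label{eq:WWup}
h(W,W')\le\kappa+\tfrac32\omega-\tfrac72i-\tfrac12c .
\end{equation}

\emph{Conclusion.} Comparing \eqref{eq:WWlow} and \eqref{eq:WWup} gives
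\[
7\omega+3i\ge9c-6m-6\kappa .
\]
Add \eqref{eq:om1}, and then use \eqref{eq:md}:
\[
9\omega\ge10c+\delta-6m-6\kappa\ge18c-21\kappa .
\]
By \eqref{eq:up}, $117\kappa-63c\ge18c-21\kappa$, that is, $138\kappa\ge81c$. This is \eqref{eq:goal}, and Theorem~\ref{thm:control} is proved. \qed

\subsection{Proof of Theorems~\ref{thm:main}(b) and~\ref{thm:sp}(b)}
Let $N\le p^{1/2}$, and take $A'$ from Proposition~\ref{prop:dich}. In the second alternative of \eqref{eq:dich}, inequality \eqref{eq:triv} gives $\gamma\gamma'\le\pi\pi'\lesssim N/p\le1/N$. So the first alternative always holds, and
\[
\Gamma(A')\,\Gamma(f(A'))\lesssim1/N .
\]
Theorem~\ref{thm:control} with $X=A'$ and $Y=f(A')$ gives $|S|\gtrsim N^{1+27/92}=N^{119/92}$. This proves Theorem~\ref{thm:main}(b).

For Theorem~\ref{thm:sp}(b), remove $0$ from $A$ and take $f(x)=x$ from the additive to the multiplicative group. Apply Theorem~\ref{thm:control} with $X=Y=A'$ in each group and multiply:
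\[
|A+A|\,|AA|\gtrsim N^2\bigl(\Gamma(A')\,\Gamma(f(A'))\bigr)^{-27/46}\gtrsim N^{119/46}.
\]
This completes the proof. \qed

\end{document}
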